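\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathrm{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Necklaces and symmetric monopole chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the SU(2) monopole chains of any charge $k$ that are invariant under any given group of isometries of $\RR^2\times S^1$. This extends Harland's classification for cyclic groups of order $2k$. It rests on a normal form which encodes a chain as a necklace of polynomials. We decide which groups admit invariant chains, count the components of the fixed set of every orientation-preserving group, and list the chains that are made rigid by their symmetry. We also prove that Harland's chains break up at large period into monopoles of the charge predicted by his numerical results.
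\end{abstract}

\section{Introduction}

Let $X=\CC\times\RR/\ZZ$, with coordinates $(\zeta,\chi)$, and let $\rho=|\zeta|$. A \emph{monopole chain} of charge $k\geq1$ is an SU(2) connection $A$ and Higgs field $\Phi$ on $X$ such that
\begin{equation}
F^A=\ast\dd^A\Phi,\qquad |F^A|\to0\quad\text{and}\quad\frac{|\Phi|}{\ln\rho}\to k\quad\text{as }\rho\to\infty,
\end{equation}
where $|\Phi|^2=-\frac12\Tr\Phi^2$. These were introduced by Cherkis and Kapustin \cite{ck}; we have scaled the period to 1. Let $\M_k$ be the set of chains modulo gauge transformations. As in \cite{harland}, we include among these the ``large'' transformation, which twists by the flat line bundle with holonomy $-1$. Isometries of $X$ act on $\M_k$, those that reverse orientation also changing the sign of $\Phi$. We write $\M_k^G$ for the fixed set of a group $G$.

Harland \cite{harland} studied the cyclic groups $\ZZ_m^{(n)}$ generated by
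\begin{equation}
(\zeta,\chi)\mapsto(\exp(2\pi\ii/m)\zeta,\;\chi+n/m),
\end{equation}
in the extreme case $m=2k$. He found that $\ZZ_{2k}^{(2l)}$ fixes one chain, up to isometries and a size parameter $|c|$, and that $\ZZ_{2k}^{(2l+1)}$ fixes none. The completeness of this list was stated subject to every chain arising from one of his Higgs bundles. The proof uses the Jacobian of a single smooth spectral curve, whereas for smaller groups the curve varies and can become singular.

In the first part of this article we treat every group, without that assumption. Theorem \ref{thm:necklace} identifies $\M_k$ with a space of \emph{necklaces}, on which isometries act by an elementary rule. All invariant chains can then be written down, and we draw three conclusions.
\begin{itemize}
\item Theorem \ref{thm:existence} gives a necessary and sufficient condition for $\M_k^G$ to be non-empty. Glides, half-turns and reflections are allowed.
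\item Theorem \ref{thm:components} gives the dimension and the number of components of $\M_k^G$ for every orientation-preserving $G$. For example, $\ZZ_m^{(n)}$ fixes a chain if and only if $m$ divides both $2k$ and $kn$. Its fixed set has dimension $4k/m+1$. It has $\lfloor\gcd(m,n)/2\rfloor+1$ components if $m$ divides $k$, and is connected otherwise.
\item Theorem \ref{thm:rigid} lists the chains that are isolated fixed points of their symmetry groups once $|c|$ is fixed. They form two families, one of which contains Harland's chains.
\end{itemize}
For groups that reverse orientation we parametrise the fixed set and show that it is a manifold, but we do not count its components. Topological statements refer throughout to the topology of the algebraic data, which is defined in section \ref{sec:coordinates}.

The second part concerns the shape of the most symmetric chains. From numerical solutions Harland observed that at large period the $\ZZ_{2k}^{(2l)}$-invariant chain seems to separate into monopoles of charge $\gcd(k,l)$. Theorem \ref{thm:breakup} proves this, and identifies the constituents as axially symmetric monopoles.

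Our starting point is Mochizuki's correspondence between periodic monopoles and difference modules \cite{mochizuki}. It lets us avoid the Nahm transform, which for $k=2$ has recently been shown to be an isometry of moduli spaces by Cao \cite{cao}. The algebra behind necklaces is classical. It is the continued fraction algorithm for polynomials, which underlies both the action of $\mathrm{SL}_2(\CC[\zeta])$ on a tree \cite{serre} and the theory of periodic generalised Jacobi matrices \cite{derevyagin}. Our charts are related to the covering of the affine Toda system by open Toda systems in \cite{jinyun}. What we add is an intrinsic description of this structure in terms of the monopole, from which the action of every isometry can be read off.

Cyclic monopoles on $\RR^3$ were classified using rational maps in \cite{hmm}. For chains, Maldonado \cite{maldonado} obtained $\lfloor k/2\rfloor+1$ families with $\ZZ_k^{(0)}$ symmetry from an ansatz, in agreement with our count, and noticed points of enhanced symmetry on them. Chains made of charge 1 constituents were constructed by gluing in \cite{foscolo2}. Our proof of theorem \ref{thm:breakup} uses instead a bubbling argument, in the spirit of the work of Fadel and Oliveira \cite{fo} on monopoles of finite energy.

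Section \ref{sec:necklaces} establishes the normal form, and section \ref{sec:coordinates} derives local coordinates from it. Section \ref{sec:symmetry} contains the classification. Section \ref{sec:period} treats the limit of large period, using a compactness lemma which is proved in an appendix.

\section{Filtered modules and necklaces}
\label{sec:necklaces}

\subsection{Filtered modules}

Let $K=\CC((\zeta^{-1}))$, and let $\deg$ denote the degree in $\zeta$. Suppose that $V$ is a free $\CC[\zeta]$-module of rank 2, and that $M$ is an automorphism with $\det M=1$ and $\deg\Tr M=k$. Over $K$ it has eigenvalues of degrees $\pm k$, with eigenlines $L_\pm$. We write $s=s_++s_-$ accordingly. We identify $\bigwedge^2V$ with $\CC[\zeta]$, which can be done uniquely up to a constant.

\begin{definition}
A \emph{filtered module} of charge $k$ is such a pair $(V,M)$, together with functions $\delta_\pm:L_\pm\setminus\{0\}\to\RR$ satisfying
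\begin{equation}\label{delta}
\delta_\pm(fs_\pm)=\deg f+\delta_\pm(s_\pm),\qquad \delta_+(s_+)+\delta_-(s_-)=\deg(s_+\wedge s_-)
\end{equation}
for $f\in K^\ast$. We put $\delta_\pm(0)=-\infty$, $\delta_\pm(s)=\delta_\pm(s_\pm)$ and
\begin{equation}
g_\chi(s)=\max\{\delta_+(s)+k\chi,\;\delta_-(s)-k\chi\}.
\end{equation}
\end{definition}

Given a chain, pull its rank 2 bundle $E$ back to $\CC\times\RR$. Let $V$ be the space of sections that grow at most polynomially in $\zeta$ and solve
\begin{equation}\label{scattering}
\nabla_{\bar\zeta}s=0,\qquad\nabla_\chi s=\ii\Phi s,
\end{equation}
and let $(Ms)(\zeta,\chi)=s(\zeta,\chi+1)$.

\begin{theorem}[Mochizuki \cite{mochizuki}]\label{thm:mochizuki}
For a chain of charge $k$, the pair $(V,M)$ has a unique structure of filtered module of charge $k$ such that
\[ g_\chi(s)=\inf\{a\::\:|s(\zeta,\chi)|=O(|\zeta|^a)\}\quad\text{for all }\chi\in\RR,\ s\in V. \]
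Any basis of $V$ is a frame for $E$. This construction is a bijection from SU(2) gauge equivalence classes of chains to isomorphism classes of filtered modules.
\end{theorem}

This is the main correspondence of \cite{mochizuki}, together with the asymptotics established there, in the case of rank 2, trivial determinant, no singularities and twistor parameter 0. A good filtration in the sense of \cite{mochizuki} is one that splits along $L_+\oplus L_-$, and the second condition in \eqref{delta} says that the degree is zero. Stability is automatic, because no non-zero $s\in V$ lies in $L_+$ or $L_-$. If one did, the eigenvalues of $M$ would be rational functions; being integral over $\CC[\zeta]$ and mutually inverse, they would be constant.

The large gauge transformation replaces $M$ by $-M$. We define $c\in\CC^\ast$ by requiring $c\Tr M$ to be monic, so that $c^2$ is a function on $\M_k$. This agrees with the notation of \cite{harland}.

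\subsection{Necklaces}

\begin{definition}
A \emph{necklace} of charge $k$ consists of
\begin{enumerate}[(i)]
\item an increasing sequence of \emph{nodes} $\chi_i\in\RR$, $i\in\ZZ$, such that $\chi_{i+r}=\chi_i+1$ for some $r\geq1$, and the \emph{degrees} $k_i=k(\chi_i-\chi_{i-1})$ are integers;
\item a monic polynomial $p_i$ of degree $k_i$ on each \emph{arc} $(\chi_{i-1},\chi_i)$;
\item a number $b_i\in\CC^\ast$ at each node $\chi_i$.
\end{enumerate}
We require $p_{i+r}=p_i$ and $b_{i+r}=b_i$, ignore shifts of the index, and picture the data on the circle $\RR/\ZZ$.
\end{definition}

An isometry of $X$ is the product of an isometry of the circle and a map $\zeta\mapsto\omega\zeta+a$ or $\zeta\mapsto\omega\bar\zeta+a$, with $|\omega|=1$. We call it holomorphic or antiholomorphic accordingly. It acts on a necklace as follows. The first factor moves the nodes and arcs, and the second moves the roots of the $p_i$. The number $b_i$ is replaced by
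\begin{equation}\label{b action}
\omega^{k_i+k_{i+1}}b_i\qquad\text{or}\qquad\omega^{k_i+k_{i+1}}\bar b_i
\end{equation}
respectively.

\begin{theorem}\label{thm:necklace}
There is a bijection between $\M_k$ and the set of necklaces of charge $k$ which is equivariant for all isometries of $X$. Under this bijection $c^2=b_1\cdots b_r$.
\end{theorem}

\begin{proof}
The arcs will be the intervals on which some solution of \eqref{scattering} decays as $\rho\to\infty$. Take a filtered module. For non-zero $s\in V$ both $s_\pm$ are non-zero, so
\[ J(s)=\{\chi\::\:g_\chi(s)<0\}=\big(\delta_-(s)/k,\;-\delta_+(s)/k\big) \]
is a bounded, possibly empty, interval. By \eqref{delta} its endpoints lie in a coset $Z$ of $\frac1k\ZZ$ which does not depend on $s$. Call $J(s)$ an arc if it is non-empty and $s$ is primitive. Since $\deg(s\wedge s')\leq g_\chi(s)+g_\chi(s')$, two arcs $J(s)$, $J(s')$ can meet only if $s\wedge s'=0$. So distinct arcs are disjoint, and an arc determines $s$ up to a constant.

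For $\chi\in Z$ the lattice $\{g_\chi\leq0\}\subset V\otimes K$ extends $V$ to a vector bundle over $\CP^1$, of degree zero by \eqref{delta}. If this bundle is non-trivial then it has a non-zero section vanishing at $\infty$, so $\chi$ lies in an arc. Suppose that it is trivial. Its fibre at $\infty$ is the sum of two lines coming from $L_+$ and $L_-$, and we take sections $s,s'$ whose values span these lines. Then $s,s'$ is a basis of $V$, $J(s)$ is an arc ending at $\chi$, and $J(s')$ is an arc beginning at $\chi$.

Thus the arcs form a sequence $J(v_i)=(\chi_{i-1},\chi_i)$, and each pair $v_i,v_{i+1}$ is a basis of $V$. It follows that $v_{i+1}$ is a polynomial multiple of $v_i$ plus a non-zero constant multiple of $v_{i-1}$. The polynomial has degree $k_i$, because $\delta_-(v_i)=k\chi_{i-1}$ for all $i$. We can therefore scale the $v_i$, uniquely up to a common factor, so that
\begin{equation}\label{recurrence}
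v_{i+1}=p_iv_i-b_{i-1}v_{i-1}
\end{equation}
with $p_i$ monic. Since $J(Ms)=J(s)-1$, these data are periodic and $Mv_{i+r}=c'v_i$ for a constant $c'$. In the basis $v_0,v_1$,
\begin{equation}\label{monodromy}
c'M^{-1}=\begin{pmatrix}0&-b_0\\1&p_1\end{pmatrix}\cdots\begin{pmatrix}0&-b_{r-1}\\1&p_r\end{pmatrix}.
\end{equation}
Taking the trace and determinant gives $c'=c$ and $c^2=b_1\cdots b_r$.

Conversely, take a necklace and a square root $c$ of $b_1\cdots b_r$. Let $V$ be generated by symbols $v_i$ subject to \eqref{recurrence}, and define $M$ by $Mv_{i+r}=cv_i$. The continued fractions
\[ \alpha_i^-=p_i-\cfrac{b_{i-1}}{p_{i-1}-\cfrac{b_{i-2}}{p_{i-2}-\cdots}}\,,\qquad \alpha_i^+=\cfrac{b_{i-1}}{p_i-\cfrac{b_i}{p_{i+1}-\cdots}} \]
converge in $K$ and have degrees $k_i$ and $-k_i$. The rules
\[ \ell_\pm(v_0)=1,\qquad\ell_-(v_{i+1})=\alpha_i^-\ell_-(v_i),\qquad\ell_+(v_i)=\alpha_i^+\ell_+(v_{i-1}) \]
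respect \eqref{recurrence}, so define linear forms on $V\otimes K$. By periodicity $\ell_\pm\circ M$ equals $\ell_\pm$ times an element of degree $\pm k$, so $\ell_\pm$ vanishes on $L_\mp$. Put
\[ \delta_+=\deg\ell_+-k\chi_0,\qquad\delta_-=\deg\ell_-+k\chi_{-1}. \]
Then $\delta_+(v_i)=-k\chi_i$ and $\delta_-(v_i)=k\chi_{i-1}$. The two sides of the second equation in \eqref{delta} differ by a constant. This constant is zero, because the leading term of the non-zero number $v_0\wedge v_1$ comes from $(v_0)_+\wedge(v_1)_-$. So we have a filtered module with the given necklace. It is the only one with this necklace and this $c$, since $\delta_\pm$ are determined by their values on $v_0$. Changing the sign of $c$ changes the sign of $M$, and the bijection now follows from theorem \ref{thm:mochizuki}.

It remains to check equivariance. A holomorphic isometry carries solutions of \eqref{scattering} to solutions; if it reverses $\chi$ then both $\nabla_\chi$ and $\Phi$ change sign. An antiholomorphic isometry does the same once it is composed with the quaternionic structure of $E$, which conjugates wedge products. In either case rates of growth are preserved, so the arcs and the lines $\CC v_i$ are carried along. By \eqref{recurrence} the roots of $p_i$ are those of $v_{i-1}\wedge v_{i+1}$, and
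\[ \frac{b_i}{p_ip_{i+1}}=\frac{(v_{i-1}\wedge v_i)(v_{i+1}\wedge v_{i+2})}{(v_{i-1}\wedge v_{i+1})(v_i\wedge v_{i+2})}. \]
The right hand side is unchanged when the four vectors are rescaled or their order is reversed. So it transforms as a function on the plane, conjugated in the antiholomorphic case. This is the rule \eqref{b action}.
\end{proof}

\section{Coordinates on the moduli space}
\label{sec:coordinates}

The number of nodes can jump in a family of chains, and in this section we describe how this happens. For $n\geq1$ let $\T_n$ be the set of polynomial matrices
\[ T=\begin{pmatrix}f&u\\u'&a\end{pmatrix},\qquad\deg a=n,\quad\deg u,\deg u'<n,\quad\det T\in\CC^\ast. \]
We call $T$ \emph{elementary}, of degree $n$, if $u,u'$ are constant and $f=0$. Diagonal matrices will always be constant and invertible.

\begin{lemma}\label{lem:euclid}
\begin{enumerate}[(a)]
\item $\T_n$ is the set of products of elementary matrices whose degrees sum to $n$. The factors of $T$ are unique up to inserting $DD^{-1}$ between them, with $D$ diagonal. The first factor has degree $n-\deg u$.
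\item $\T_n$ is a complex manifold of dimension $2n+2$. Multiplication is an open embedding into $\T_{n+n'}$ of the quotient of $\T_n\times\T_{n'}$ by diagonal insertions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Comparing degrees shows that $\T_n\T_{n'}\subset\T_{n+n'}$. For $T\in\T_n$ the equation $fa=uu'+\det T$ gives $u\neq0$ and $\deg f<\deg u$. If $u$ is constant then $T$ is elementary. Otherwise divide $a$ by $u$, with quotient $q$. Then $T=\left(\begin{smallmatrix}0&1\\1&q\end{smallmatrix}\right)T'$ with $T'\in\T_{\deg u}$, and we continue by induction. In any factorisation the right column of the first factor is proportional to $(1,q)$, which gives uniqueness.

(b) The coprime polynomials $a,u$ and the number $\det T$ are coordinates on $\T_n$, since $u'$ is determined by $uu'\equiv-\det T$ modulo $a$. The map in question is holomorphic, injective by (a), and between manifolds of equal dimension.
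\end{proof}

Given $\tau\in\RR$ and $T\in\T_k$, factorise $T$ and repeat its factors $\left(\begin{smallmatrix}0&\eta_i\\\eta_i'&q_i\end{smallmatrix}\right)$ periodically. Define a necklace $[\tau,T]$ with $\chi_0=\tau$ by
\begin{equation}\label{node formula}
p_i=\frac{q_i}{\lc q_i},\qquad b_i=-\frac{\eta_i'\,\eta_{i+1}}{\lc q_i\,\lc q_{i+1}},
\end{equation}
where $\lc$ denotes the leading coefficient. Using scalars and diagonal insertions, the factors can be brought to the form \eqref{monodromy}. So the necklaces with a node at $\tau$ correspond to the points of $\T_k$ modulo scalars and diagonal conjugation, and $T$ is proportional to $M^{-1}$.

We give $\M_k$ the topology defined by these monodromy matrices, taking $\tau$ and the class of $T$ as local coordinates. A change of base node replaces $T'T''$ by $T''T'$, so these charts are compatible by lemma \ref{lem:euclid}(b). They make $\M_k$ a manifold of real dimension $4k+1$.

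For a monic polynomial $p$ and a polynomial $\phi$, let $u$ and $u'$ be the remainders of $\exp\phi$ and $\exp(-\phi)$ modulo $p$, and put
\[ T(p,\phi)=\begin{pmatrix}(uu'-1)/p&u\\u'&p\end{pmatrix}\in\T_{\deg p}. \]
Note that $\det T(p,\phi)=-1$.

\begin{proposition}\label{prop:chart}
Let $x$ be a necklace with nodes $\chi_i$ and degrees $k_i$. Let $\tau$ be a small real number, let $p_i,b_i$ vary near their values at $x$, and let $\phi_i$ be small polynomials with $\phi_i(0)=0$ and $\deg\phi_i<k_i$. Then
\begin{equation}\label{chart}
(\tau,p,\phi,b)\mapsto\Big[\chi_0+\tau,\;\prod_{i=1}^rT(p_i,\phi_i)\diag(-b_i,1)\Big]
\end{equation}
is a chart on a neighbourhood of $x$. It is equivariant for the stabiliser of $x$ in $\OO(2)\times\OO(2)$. Here an isometry acts on $\tau,p,b$ as it does on necklaces. It transports $\phi_i$ as a function on the plane, conjugating it if the isometry is antiholomorphic, and changing its sign if the isometry reverses $\chi$.
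\end{proposition}

\begin{proof}
When $\phi=0$ and $\tau=0$, formula \eqref{node formula} returns the necklace with data $p_i,b_i$. In general the image necklace determines $\tau$, and it determines each $T(p_i,\phi_i)$ up to diagonal factors on both sides. So it determines $p_i$, and $\exp\phi_i$ modulo $p_i$ up to a constant, and hence the small polynomial $\phi_i$. The numbers at the nodes $\chi_i+\tau$ then determine the $b_i$. Thus \eqref{chart} is injective. It is continuous and its domain has real dimension $4k+1$, so it is a chart.

By \eqref{node formula}, conjugating the coefficients of $T$, transposing $T$, and substituting $\omega^{-1}\zeta$ for $\zeta$ respectively conjugate, reverse and rotate the necklace. Conjugation commutes with \eqref{chart}. The transpose of $T(p,\phi)$ is $T(p,-\phi)$. Finally, if $p$ has degree $n$ and $\tilde p,\tilde\phi$ are the rotated data, then
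\[ T(p,\phi)(\omega^{-1}\zeta)=\omega^{-n}\diag(\omega^n,1)\,T(\tilde p,\tilde\phi)(\zeta)\,\diag(\omega^n,1). \]
The diagonal factors multiply $b_i$ by $\omega^{k_i+k_{i+1}}$, as required.
\end{proof}

\section{Necklaces with symmetry}
\label{sec:symmetry}

\subsection{Invariant necklaces}

The symmetry group of a necklace fixes the mean of the roots of $p_1\cdots p_r$ and permutes the nodes. By \eqref{b action} it contains only finitely many rotations about a vertical axis. So it is finite, and after a horizontal translation we need only consider finite groups $G\subset\OO(2)\times\OO(2)$. The \emph{axis} is the circle $\zeta=0$.

By theorem \ref{thm:necklace}, all $G$-invariant chains are obtained from the following recipe, and different choices give different chains:
\begin{enumerate}[(i)]
\item choose a $G$-invariant set of nodes with gaps in $\frac1k\ZZ$;
\item on one arc of each orbit, choose a monic polynomial of the appropriate degree whose roots, with multiplicity, are invariant under the stabiliser of the arc;
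\item at one node of each orbit, choose $b\in\CC^\ast$ fixed by the stabiliser of the node;
\item transport these data by $G$.
\end{enumerate}
The action in the chart \eqref{chart} is real affine, so $\M_k^G$ is a manifold, whose components may have different dimensions.

We attach two integers to $G$. Let $N$ be the number of translations of the circle induced by $G$. Let $e$ be the order of the subgroup $C_e\subset G$ of rotations $(\zeta,\chi)\mapsto(\omega\zeta,\chi)$. If $G$ contains a map $(\zeta,\chi)\mapsto(\omega\zeta,t-\chi)$ then $\omega^e=\pm1$, since its square lies in $C_e$. We call $G$ \emph{exceptional} if it induces at least one reflection of the circle, and every such reflection is induced by a map of this form with $\omega^e=-1$.

\begin{theorem}\label{thm:existence}
If $G$ is not exceptional, then $\M_k^G$ is non-empty if and only if $N\mid k$ and $eN\mid2k$. If $G$ is exceptional, then $\M_k^G$ is non-empty if and only if $eN\mid k$.
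\end{theorem}

\begin{proof}
Take an invariant necklace. Its nodes are invariant under translation by $1/N$, so $d=k/N$ is an integer. This translation shifts the arcs by some number $h$ of places, and any $h$ consecutive degrees sum to $d$. Invariance of $b_i$ under $C_e$ means that
\begin{equation}\label{congruence}
k_i+k_{i+1}\equiv0\pmod e.
\end{equation}
Summing $h$ consecutive congruences gives $e\mid2d$.

Suppose that $G$ is exceptional and $e\nmid d$. By \eqref{congruence}, $h$ is odd and $k_i\equiv d\equiv e/2$ modulo $e$ for all $i$. The fixed points of the induced reflections are spaced $1/2N$ apart, and each is a node or the midpoint of an arc. Since $h$ is odd, one of them is a node $\chi_i$. Then $k_i=k_{i+1}$, and $2k_i$ is an odd multiple of $e$. An element with $\omega^e=-1$ that fixes this node sends $b_i$ to $-b_i$, a contradiction. So the conditions are necessary.

Conversely, suppose that they hold, and choose a point $t$ on the circle as follows. If $G$ induces no reflection then $t$ is arbitrary. Otherwise $t$ is fixed by an induced reflection, which we take, if possible, not to come from an element with $\omega^e=-1$. The orbit of $t$ is $t+\frac1N\ZZ$. Use this as the set of nodes, and put $p_i=\zeta^d$. The holomorphic elements fixing $t$ have $\omega^e=1$, or $\omega^{2e}=1$ in the exceptional case. In both cases $\omega^{2d}=1$. So the stabiliser of $t$ acts on $b\in\CC^\ast$ either trivially or through one reflection, and step (iii) of the recipe can be carried out.
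\end{proof}

\subsection{Components of the fixed set}

Now let $G$ preserve orientation. Its holomorphic elements are the screw motions $(\zeta,\chi)\mapsto(\omega\zeta,\chi+t)$, and they form a subgroup of order $m=eN$. If this subgroup is all of $G$ we call $G$ a \emph{screw group}. Otherwise the remaining $m$ elements are half-turns about horizontal lines, and we call $G$ \emph{dihedral}. In neither case is $G$ exceptional.

\begin{theorem}\label{thm:components}
Let $G$ preserve orientation, and suppose that $N\mid k$ and $m\mid2k$. Every component of $\M_k^G$ has dimension $4k/|G|+1$ if $G$ is a screw group, and $4k/|G|$ if $G$ is dihedral. The number of components is as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
&$m\nmid k$&$k/m$ an odd integer&$k/m$ an even integer\\\hline
screw&$1$&$\lfloor e/2\rfloor+1$&$\lfloor e/2\rfloor+1$\\
dihedral, $e$ odd&--&$e+3$&$e+4$\\
dihedral, $e$ even&$4$&$e+7$&$e+8$
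\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
We first define the \emph{type} of an invariant necklace. By \eqref{congruence} the set
\[ \Lambda=\{\chi_i\::\:i\in\ZZ\}+\tfrac ek\ZZ=\{\chi_0,\chi_1\}+\tfrac ek\ZZ \]
consists of one or two cosets of $\frac ek\ZZ$. For a screw group the type is $\Lambda$ up to translation.

For a dihedral group, the points of the circle that are fixed by half-turns form two orbits. Choose a point in each orbit and a half-turn fixing it. In suitable coordinates the point is $0$ and the half-turn is $(\zeta,\chi)\mapsto(\bar\zeta,-\chi)$. If $0$ is a node then the number there is real, and we let $\epsilon$ be its sign. Otherwise we let $\epsilon=+$. The type consists of $\Lambda$ and these two signs.

Call an invariant necklace \emph{split} if every $k_i\leq e$. Its set of nodes is then $\Lambda$, and its degrees either all equal $e$ or alternate between $j$ and $e-j$, with $0<j<e$.

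\emph{Step 1: the split necklaces of a given type form a connected set.} Apply the recipe. On an arc of degree less than $e$ the polynomial is a monomial, and on an arc of degree $e$ it is $\zeta^e+a$. The parameters $a$ and $b$ range over $\CC$ and $\CC^\ast$, except that they are confined to a real line when a half-turn preserves the arc or node. In that case the type fixes the sign of $b$. This gives connectedness.

For a screw group there are $2k/m$ complex parameters and one translation. For a dihedral group there are $2k/m$ real parameters. The split necklaces are open in $\M_k^G$, since an invariant $\phi_i$ is a polynomial in $\zeta^e$ and so vanishes when $k_i\leq e$. Hence $\M_k^G$ has the stated dimension near them.

\emph{Step 2: split necklaces are dense in $\M_k^G$.} Suppose that $k_i>e$. If a half-turn preserves this arc, use coordinates in which it acts on the plane by $\zeta\mapsto\bar\zeta$. For real $t$ the polynomial $\phi_i=\ii t\zeta^e$ is invariant under the stabiliser of the arc. Transport it by $G$ and put $\phi=0$ on all other arcs. For small $t\neq0$ the entry $u=1+\ii t\zeta^e+O(t^2)$ is not constant, so by lemma \ref{lem:euclid} the invariant necklace \eqref{chart} has more nodes. There are never more than $k$ nodes on the circle, and the claim follows by induction.

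\emph{Step 3: the type is locally constant.} Work in the chart about an invariant necklace $x$, and let $x'$ be a nearby invariant necklace. The entry $u$ of $T(p_1,\phi_1)$ is invariant under $C_e$, so its degree is a multiple of $e$. By lemma \ref{lem:euclid}(a), the arc of $x'$ beginning at $\chi_0+\tau$ has degree congruent to $k_1$ modulo $e$. Hence $\Lambda(x')=\Lambda(x)+\tau$. In the dihedral case $\tau=0$.

For the signs, let $\dagger$ denote transposition combined with conjugation of coefficients. Using the coordinates of $x'$, put
\[ W=T(p_0,\phi_0)\diag(-b_0,1)T(p_1,\phi_1)\qquad\text{or}\qquad W=T(p_0,\phi_0), \]
according as $0$ is the node $\chi_0$ of $x$ or the midpoint of its arc $(\chi_{-1},\chi_0)$. Then $W=W^\dagger$, and $-\det W$ has sign $\epsilon(x)$. If $0$ is not a node of $x'$ then it is not a node of $x$, and both signs are $+$. If $0$ is a node of $x'$, uniqueness of factorisation gives $W=YDY^\dagger$, where $Y$ is the product of the factors below $0$ and $D$ is real and diagonal. By \eqref{node formula} the number at this node is a positive multiple of $-D_{11}/D_{22}$, which has the sign of $-\det W$. So again $\epsilon(x')=\epsilon(x)$.

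These three steps show that the components correspond to the types of split necklaces. It remains to count the types. By the recipe, every $G$-invariant set $\Lambda$ of the form above occurs, with both signs at each node fixed by a half-turn. There are three kinds of $\Lambda$:
\begin{enumerate}[(i)]
\item all degrees equal $e$;
\item $e$ is even and all degrees equal $e/2$;
\item the degrees alternate between distinct values $j$ and $e-j$.
\end{enumerate}
Invariance under translation by $1/N$ allows kinds (i) and (iii) precisely when $m\mid k$, and allows kind (ii) whenever $e$ is even. Counting up to translation gives the first row of the table.

In the dihedral case, consider two adjacent fixed points of half-turns. For kinds (i) and (ii), let $h$ be the number of arcs in an interval of length $1/N$, so that $h=k/m$ or $2k/m$ respectively. If $h$ is odd then exactly one of the two points is a node, which gives $2+2=4$ types. If $h$ is even then both or neither are nodes, which gives $4+1=5$ types. For kind (iii) both points are midpoints of arcs, and the type is determined by the degree $j\neq e/2$ of the arc containing the first. This gives $e-1$ types for odd $e$, and $e-2$ for even $e$. Adding these numbers completes the table.
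\end{proof}

The group $\ZZ_m^{(n)}$ has $e=\gcd(m,n)$ and $N=m/e$. So we obtain

\begin{corollary}\label{cor:cyclic}
A chain of charge $k$ invariant under $\ZZ_m^{(n)}$ exists if and only if $m\mid2k$ and $m\mid kn$. The invariant chains then form a manifold of dimension $4k/m+1$. It has $\lfloor\gcd(m,n)/2\rfloor+1$ components if $m\mid k$, and one otherwise.
\end{corollary}

\subsection{Rigid chains}

Call a chain with symmetry group $G$ \emph{rigid} if it is isolated among the points of $\M_k^G$ with the same value of $|c|$.

\begin{theorem}\label{thm:rigid}
Up to horizontal translation, the rigid chains are exactly the necklaces with $p_i=\zeta^{k_i}$ and $b_i=\xi_ib_{i-1}$ in one of the following two families.
\begin{enumerate}[(a)]
\item Helical chains: $(k_i,\xi_i)=(d,\xi)$ for all $i$, where $d\mid k$ and $\xi^{k/d}=1$.
\item Alternating chains: $(k_i,\xi_i)$ alternates between two distinct values $(n,\xi)$ and $(n',\xi')$, where $\xi,\xi'\in\{\pm1\}$, $n+n'$ divides $k$, and $(\xi\xi')^{k/(n+n')}=1$.
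\end{enumerate}
Each is determined up to isometry by these labels and $|c|$. The symmetry group of a helical chain has order $8k$ if $\xi=\pm1$. Otherwise it has order $4k$ and preserves orientation.
\end{theorem}

\begin{proof}
Take a rigid chain, centred so that $G\subset\OO(2)\times\OO(2)$. If there were two orbits of nodes, we could multiply the $b_i$ on them by different positive constants without changing $|c|$. So $G$ is transitive on nodes. Scaling the roots of all the $p_i$ preserves invariance, so $p_i=\zeta^{k_i}$. The stabiliser of a node contains an antiholomorphic element, since otherwise we could vary the phase of $b$ there.

By transitivity $k_i+k_{i+1}$ and $|b_i|$ are independent of $i$. Give the $i$th arc the label $(k_i,\xi_i)$, where $\xi_i=b_i/b_{i-1}$. By \eqref{b action}, an orientation-preserving isometry carries the labels along with the arcs, and an orientation-reversing one also inverts each $\xi_i$. If a half-turn fixes one node then every node is fixed by a half-turn, so all labels are equal. The other possibility is that $G$ contains a reflection in a vertical plane. Then $\xi_i=\pm1$, and the unordered pair of labels adjacent to a node is the same for all nodes. So the labels are equal or alternate. The remaining conditions express periodicity.

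Conversely, a necklace in the list is determined by its labelled arcs and $b_0$, and rotations change the phase of $b_0$ arbitrarily. This gives the uniqueness statement. It also shows that any element of $\OO(2)\times\OO(2)$ preserving the labelled arcs becomes a symmetry after composition with one of exactly $e=k_0+k_1$ rotations. The orders of the groups in case (a) follow. In both cases $G$ is transitive on nodes, reverses $\chi$, and has an antiholomorphic element fixing each node.

Now consider nearby invariant necklaces in the chart \eqref{chart}. Since $k_i<e$, invariance under $C_e$ forces $\phi_i=0$ and $p_i=\zeta^{k_i}$. The other properties of $G$ force $\tau=0$, and allow the $b_i$ to change only by a common positive factor. This factor is fixed by $|c|$.
\end{proof}

We can now recover Harland's classification. For $\ZZ_{2k}^{(2l)}$ we have $e=2d$ and $N=k/d$, where $d=\gcd(k,l)$. By \eqref{congruence} every arc has degree $d$, so $p_i=\zeta^d$. Invariance under the generator then says that the chain is helical, with $\xi^{l/d}=\exp(2\pi\ii d/k)$. So his $k$ chains are the helical chains for which $\xi$ has order exactly $k/d$. All of them are invariant under half-turns, and they have orientation-reversing symmetries precisely when $l=0$ or $l=k/2$. This accounts for the extra symmetry that he noticed in the numerical solutions.

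\section{Chains of large period}
\label{sec:period}

In \cite{harland} the period $\beta$ is sent to infinity with $c$ fixed. Rescaling the period to 1 replaces $c$ by $c/\beta^k$, so for us this is the limit $c\to0$. To \emph{dilate} a chain by $\lambda$ about a point $y$ means to pull it back under the map $\RR^3\to X$, $z\mapsto y+z/\lambda$, and to divide $\Phi$ by $\lambda$. The \emph{mass} of a monopole on $\RR^3$ is the limit of $|\Phi|$ at infinity. Convergence of monopoles will mean smooth convergence on compact sets modulo gauge.

\begin{theorem}\label{thm:breakup}
Consider the helical chains with fixed labels $(d,\xi)$, fixed nodes and $b_0>0$. Let $y_1,\ldots,y_r$ be the points of the axis at the midpoints of the $r=k/d$ arcs, and let $\lambda=\ln(1/|c|)$. Then $\Phi(y_i)=0$, and the following hold as $c\to0$.
\begin{enumerate}[(a)]
\item The dilation by $\lambda$ about $y_i$ converges to the axially symmetric monopole on $\RR^3$ of charge $d$ and mass 1 centred at the origin.
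\item $|\Phi|/\lambda\to1$ uniformly on compact subsets of $X\setminus\{y_1,\ldots,y_r\}$.
\item The rescaled energy density $\lambda^{-1}|\nabla\Phi|^2$ converges weakly to $2\pi d\sum_i\delta_{y_i}$.
\end{enumerate}
In particular, the $\ZZ_{2k}^{(2l)}$-invariant chain breaks up into $k/\gcd(k,l)$ monopoles per period, each of charge $\gcd(k,l)$.
\end{theorem}

The analytic input is the following lemma, which is proved in the appendix. For any chain, let $\mu=\triangle|\Phi|$, and let $\nu$ be the mean of $|\Phi|$ over the torus $\rho=1$.

\begin{lemma}\label{lem:compact}
\begin{enumerate}[(a)]
\item $\mu$ is a positive measure of total mass $2\pi k$. On any compact subset of $X$,
\begin{equation}\label{potential}
|\Phi|(y)=\nu-\int_X\frac{\dd\mu(y')}{4\pi\dist(y,y')}+O(1),
\end{equation}
where the error is bounded in terms of $k$ and the subset.
\item Take a sequence of chains of charge $k$ with $\nu\to\infty$, and dilate them by $\nu$ about points of a fixed compact set. A subsequence converges to a finite energy monopole $(A_\infty,\Phi_\infty)$ of mass 1 and some charge $n\geq0$. The dilated measures $\mu$ converge weakly to a measure of total mass $2\pi n$. If $n=0$ then $|\Phi_\infty|=1$ and $\nabla\Phi_\infty=0$.
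\end{enumerate}
\end{lemma}

\begin{proof}[Proof of theorem \ref{thm:breakup}]
\emph{Step 1: the zeros.} Work on $\CC\times\RR$, where symmetries lift to SU(2) automorphisms of $E$ preserving $(A,\Phi)$. Let $R$ be a lift of the rotation through $\pi/d$. It preserves each line $\CC v_i$, and by \eqref{recurrence} with $p_i=\zeta^d$ its eigenvalues on $v_i$ and $v_{i+1}$ are opposite. Along the axis $v_i,v_{i+1}$ is a frame, so there $R$ has eigenvalues $\pm\ii$. As $R$ commutes with $\Phi$, the line $\ell$ spanned by $v_i(y_i)$ is an eigenline of $\Phi(y_i)$.

Let $U$ be a lift of a half-turn symmetry about a line through $y_i$. It preserves the $i$th arc, so its composite with the quaternionic structure preserves $\ell$. The quaternionic structure exchanges $\ell$ and $\ell^\perp$, so $U\ell=\ell^\perp$. Since $U$ commutes with $\Phi(y_i)$, the two eigenvalues of $\Phi(y_i)$ are equal. Hence $\Phi(y_i)=0$.

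\emph{Step 2: a lower bound for $\nu$.} We have $|b_i|=|c|^{2/r}\to0$, so \eqref{monodromy} gives $c\Tr M=\zeta^k+o(1)$ on $|\zeta|=1$. There the larger eigenvalue $w$ of $M$ satisfies $\ln|w|=\lambda+o(1)$. Along the vertical line over $\zeta$, take a non-zero solution of $\nabla_\chi s=\ii\Phi s$ with $s(\chi+1)=ws(\chi)$. Since $|\partial_\chi\ln|s||\leq|\Phi|$, we have $\ln|w|\leq\int_0^1|\Phi|\,\dd\chi$. Averaging over $|\zeta|=1$ gives $\nu\geq\lambda-o(1)$.

\emph{Step 3: the constituents.} Apply lemma \ref{lem:compact}(b) at $y_1$, along any sequence $c\to0$. The limit has a Higgs zero, so $n\geq1$. The symmetry group permutes the $y_i$ transitively and $\mu(X)=2\pi k$, so $rn\leq k$, that is, $n\leq d$.

After passing to a further subsequence, $R$ and $U$ converge to symmetries of the limit. Over a large sphere the positive eigenline of $\ii\Phi_\infty$ is a line bundle of degree $\pm n$. The eigenvalues of $R$ on its fibres at the two poles therefore have ratio $\exp(\pm\ii\pi n/d)$. Both eigenvalues belong to $\{\ii,-\ii\}$, so $d\mid n$. Thus $n=d$.

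By the theorem of Donaldson \cite{donaldson}, in the form given by Hurtubise \cite{hurtubise}, a monopole of charge $d$ and mass 1 is determined by a rational function of $\zeta$ of degree $d$ vanishing at $\infty$, defined up to a phase. Rotations about the axis act on $\zeta$, and vertical translations multiply the function by a positive number. For our limit the zeros and poles are invariant under a rotation of order $2d$, so the function is a multiple of $\zeta^{-d}$. The limit is therefore the axially symmetric monopole, and the symmetry $U$ places its centre at the origin. As the limit is independent of the subsequence, (a) holds with $\nu$ in place of $\lambda$.

\emph{Step 4: the remainder.} The $r$ constituents account for the whole mass $2\pi k$ of $\mu$, so $\mu\to2\pi d\sum_i\delta_{y_i}$. Every limit taken about points that stay away from the $y_i$ therefore has $n=0$. It follows that
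\begin{equation}\label{vacuum}
|\Phi|/\nu\to1\quad\text{and}\quad|\nabla\Phi|/\nu^2\to0
\end{equation}
uniformly on compact subsets of $X\setminus\{y_1,\ldots,y_r\}$. By \eqref{potential} the function $\psi=|\Phi|-\nu$ is bounded in $L^2$ on compact sets. Also
\[ \nu^{-1}|\nabla\Phi|^2=\tfrac12\nu^{-1}\triangle|\Phi|^2=\mu+\tfrac12\nu^{-1}\triangle(\psi^2), \]
and the last term tends to zero as a distribution. So (b) and (c) also hold with $\nu$ in place of $\lambda$.

\emph{Step 5: $\nu/\lambda\to1$.} Let $s$ be as in step 2 and put $f=|s|^2$. By \eqref{vacuum},
\[ f''=4|\Phi|^2f+2\langle\ii(\nabla_\chi\Phi)s,s\rangle\geq(4-o(1))\nu^2f. \]
Multiply by $|w|^{-2\chi}$ and integrate twice by parts over a period. The boundary terms cancel, and we obtain $(2\ln|w|)^2\geq(4-o(1))\nu^2$. Together with step 2 this gives $\nu/\lambda\to1$.
\end{proof}

\appendix

\section{Proof of lemma \ref{lem:compact}}

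The Bogomolny equation implies that $\nabla^\ast\nabla\Phi=0$. Hence $|\Phi|$ is subharmonic, and
\begin{equation}\label{ward}
\triangle|\Phi|^2=2|\nabla\Phi|^2=2|F^A|^2.
\end{equation}

(a) The derivative with respect to $\ln\rho$ of the mean of $|\Phi|$ over the torus of radius $\rho$ is $\mu(\{|\zeta|<\rho\})/2\pi$. The boundary condition then gives $\mu(X)=2\pi k$.

Let $\Gamma$ be the Green's function of $X$ whose average over $\chi$ is $\frac1{2\pi}\ln\rho$. It differs by a bounded function from
\[ \frac{\ln(1+\rho)}{2\pi}-\frac1{4\pi\dist(y,0)}; \]
see \cite[section 3]{foscolo1}. Put
\[ P(y)=\int_X\Big(\Gamma(y-y')-\frac{\ln\max\{1,\rho(y')\}}{2\pi}\Big)\dd\mu(y'). \]
Then $\triangle P=\mu$, the mean of $P$ over $\rho=1$ is zero, and $P\leq C\ln(2+\rho)$. So $|\Phi|-P$ is harmonic and bounded below by $-C\ln(2+\rho)$. By Liouville's theorem it is constant, and hence equal to $\nu$. For $y$ in a compact set, the integrand differs from $-1/(4\pi\dist(y,y'))$ by an amount bounded uniformly in $y'$. This proves \eqref{potential}.

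(b) By \eqref{potential} the dilated Higgs fields are bounded by $1+o(1)$ on compact subsets of $\RR^3$. Testing \eqref{ward} against a cutoff function gives local $L^2$ bounds on their curvatures. Since $2>3/2$, Uhlenbeck's compactness theorem \cite{uhlenbeck} and elliptic regularity give a subsequence converging to a solution $(A_\infty,\Phi_\infty)$.

The dilated measures converge weakly to $\mu_\infty=\triangle|\Phi_\infty|$, which has mass at most $2\pi k$. After dilation, points at distance more than $L$ contribute $O(1/L)$ to the integral in \eqref{potential}. Passing to the limit in $L^1_{\rm loc}$ therefore gives
\begin{equation}\label{limit potential}
1-|\Phi_\infty|(z)=\int_{\RR^3}\frac{\dd\mu_\infty(z')}{4\pi|z-z'|}.
\end{equation}
So $|\Phi_\infty|\leq1$, and the integral of $1-|\Phi_\infty|^2$ over a ball of radius $L$ is $O(L^2)$. Testing \eqref{ward} against cutoff functions at scale $L$, whose Laplacians are $O(L^{-2})$, shows that the energy is finite.

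By Jaffe and Taubes \cite[chapter IV]{jt}, a monopole of finite energy has a mass $v$, and if $v>0$ then $|\Phi_\infty|=v-n/(2|z|)+o(1/|z|)$, where the integer $n\geq0$ is the charge. Comparing spherical means with \eqref{limit potential} gives $v=1$ and $\mu_\infty(\RR^3)=2\pi n$. If $n=0$ then $|\Phi_\infty|=1$ by \eqref{limit potential}, and $\nabla\Phi_\infty=0$ by \eqref{ward}. \qed

\end{document}
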